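\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\SNR}{\mathsf{SNR}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\csum}{C_{\mathrm{sum}}}
\newcommand{\rif}{R_{\mathrm{IF}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
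\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Worst-Case Gap to Sum Capacity\\ of Integer-Forcing Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer-forcing (IF) precoding with a single shaping lattice is known to come within $\log_2\frac{1+\sqrt2}{2}\approx0.27$ bits of the sum capacity of the Gaussian MIMO broadcast channel, provided that there are two receivers and the SNR tends to infinity.

In this paper, both restrictions are removed. For any number $K$ of receivers, the worst-case gap over all channels and all values of SNR is shown to equal the worst-case gap at high SNR. In particular, the two-user bound holds at every SNR. The main result is that the worst-case gap is $K\log_2\frac{K}{\pi e^2}+o(K)$ bits. The upper bound is obtained by partitioning the users into blocks whose lattices, after a random diagonal scaling, are nearly optimal quantizers. The matching lower bound holds for every choice of the beamforming and integer matrices.
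\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{transmitter} that has several antennas and knows the channel can serve several receivers at once. The sum capacity of this multiple-input multiple-output (MIMO) broadcast channel (BC) is known and is achieved by dirty-paper coding \cite{VT,VJG}. Because that technique is difficult to implement, it is important to know how much rate a simpler architecture can lose. Linear precoding offers no uniform guarantee: already with two receivers, its loss at high SNR grows without bound as the channel vectors become parallel.

\subsection{Integer-Forcing Precoding}

In integer-forcing (IF) precoding \cite{HC}, the transmitter beamforms lattice codewords so that each receiver observes approximately an integer combination of them. The receivers decode these combinations as in compute-and-forward \cite{NG}. The integer matrix is inverted beforehand on the messages, so that each decoded combination is the intended message. This is the downlink counterpart of the IF receiver \cite{ZNEG}. We consider the basic form of the scheme, in which all codewords share one shaping lattice.

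\subsection{Related Work}

Our starting point is the work of Silva, Pivaro, Fraidenraich and Aazhang \cite{SPFA}. They introduced diagonally-scaled exact IF (DIF), in which the precoded channel is a diagonal matrix times an integer matrix. For two receivers and high SNR they found the optimal parameters and proved that the largest gap to sum capacity is $\log_2\frac{1+\sqrt2}{2}$ bits. Their results on the gap for finite SNR and for more receivers are numerical.

Subsequent work on this scheme has concentrated on algorithms. Venturelli and Silva \cite{VS} take the integer matrix to be unitriangular up to a permutation and choose the scaling that equalizes the Gram--Schmidt norms. We use their normalization as a reference point. Qin \emph{et al.} \cite{Qin} study the geometry and complexity of the joint optimization.

He, Nazer and Shamai \cite{HNS} proved a constant gap for any number of users by uplink-downlink duality. Their argument builds on the uplink bound of \cite{OEN}, which is $\frac L2\log_2L$ bits for $L$ real streams. It requires a more general architecture with several shaping lattices, and so does not apply to the scheme of \cite{SPFA}. For the latter, we are not aware of an earlier determination of even the order of the worst-case gap.

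The lattices available to DIF form the complex analogue of a translate of a divergent diagonal orbit. Shapira and Zheng \cite{SZ} describe the limits of such translates in a fixed dimension, whereas we need bounds that hold for every translate in a growing dimension. The constant $1/(\pi e)$ that appears below is the least asymptotic quantization error per complex dimension of a lattice of unit covolume \cite{ZF}.

\subsection{Outline of This Work}

Let $\Gamma_K$ be the worst-case gap of DIF at high SNR with $K$ receivers. We show that $\Gamma_K$ is also the worst-case gap of fully optimized IF precoding over all channels and all values of SNR. We then prove that
\[
\Gamma_K=K\log_2\frac{K}{\pi e^2}+o(K),
\]
which is about $\log_2K-4.54$ bits per user. We also give an explicit upper bound for every $K$.

Section~\ref{sec:prelim} contains the background and Section~\ref{sec:problem} defines $\Gamma_K$. Section~\ref{sec:scheme} treats general SNR and describes a blockwise choice of the parameters. The asymptotic upper bound is proved in Section~\ref{sec:upper} and the matching lower bound in Section~\ref{sec:lower}.

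\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\ZZ[j]$ for the Gaussian integers and $\|\cdot\|$ for the Euclidean or Frobenius norm. Vectors are columns, except for the rows $\bh_i$ and $\ba_i$ of $\bH$ and $\bA$. For real numbers $x_i$ and an index set $X$, let $x(X)=\sum_{i\in X}x_i$ and $X_{<i}=\{l\in X:l<i\}$. Singletons are written without braces. Complex Gaussian vectors are circularly symmetric about their means. Rates are in bits and differential entropies are in nats.

\subsection{Lattices}

Let $\bg_1,\ldots,\bg_n$ be a basis of a complex inner product space. The \emph{Gram--Schmidt (GS) norm} of $\bg_i$ is its distance from the span of its predecessors. By nearest-plane rounding \cite{Babai}, the lattice $\sum_i\ZZ[j]\bg_i$ has as a fundamental domain a centered box whose $2n$ sides are the GS norms, each taken twice. If all GS norms are at most $\ell$, it follows that:
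\begin{itemize}
\item[(L1)] every point is within squared distance $n\ell^2/2$ of the lattice;
\item[(L2)] for every $i$, there is a lattice vector of squared norm at most $n\ell^2$ that is \emph{led by} $i$, meaning that it equals $\bg_i$ plus an integer combination of its predecessors.
\end{itemize}

Let $F(X)$ be the natural logarithm of the Gram determinant of $(\bg_i)_{i\in X}$, and let $F(X|Y)=F(X\cup Y)-F(Y)$. For $i\notin Y$, $F(i|Y)$ is the logarithm of the squared distance from $\bg_i$ to the span of $(\bg_l)_{l\in Y}$, which decreases as $Y$ grows. Hence $F$ is submodular:
\[
F(X\cup Y)+F(X\cap Y)\le F(X)+F(Y).
\]
For an index set $V$, an index $i\in V$ and a subset $X\subseteq V$, define
\[
y_i^V=F(i|V_{<i}),\qquad \xi_V(X)=F(X)-y^V(X).
\]
By submodularity, $0\le\xi_S(X)\le\xi_V(X)$ whenever $X\subseteq S\subseteq V$. The function $\xi_V$ is unchanged when the $\bg_i$ are rescaled.

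Finally, suppose that a $\CN(0,\sigma^2\bI)$ vector on the span of $(\bg_i)_{i\in V}$ is expanded in this basis. By Jacobi's formula for the minors of an inverse matrix, the coefficients indexed by $Z\subseteq V$ have differential entropy
\begin{equation}\label{eq:entropy}
|Z|\ln(\pi e\sigma^2)+F(V\setminus Z)-F(V).
\end{equation}

\subsection{System Model}

A transmitter with $M$ antennas and total power $\SNR$ serves $K$ single-antenna receivers. The channel matrix $\bH\in\CC^{K\times M}$ is known, and the noise at each receiver is $\CN(0,1)$. We make no assumption on $M$ or on the rank of $\bH$. The sum capacity is \cite{VT,VJG}
\[
\csum=\max_{\bQ}\,(-\log_2\det\bM_{\bQ}),\qquad
\bM_{\bQ}\triangleq\bigl(\bI+\SNR\,\bQ^{1/2}\bH\bH^H\bQ^{1/2}\bigr)^{-1},
\]
where $\bQ=\diag(q_1,\ldots,q_K)$ is nonnegative and has trace at most one.

\subsection{Integer-Forcing Precoding}

The scheme is specified by a nonsingular $\bA\in\ZZ[j]^{K\times K}$, a beamforming matrix $\bT\in\CC^{M\times K}$ with $\|\bT\|\le1$, and receiver scalars $\alpha_i\in\CC$. It achieves the sum rate \cite[Sec.~II-D]{SPFA}
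\begin{equation}\label{eq:rate}
\sum_{i=1}^K\log_2^+\frac1{\varepsilon_i},\qquad
\varepsilon_i=\|\alpha_i\bh_i\bT-\ba_i\|^2+\frac{|\alpha_i|^2}{\SNR},
\end{equation}
where $\log_2^+x=\max\{0,\log_2x\}$. Let $\rif$ be the supremum of \eqref{eq:rate} over all parameters.

\section{Problem Statement}\label{sec:problem}

We wish to find the supremum of $\csum-\rif$ for a given $K$. For a nonsingular $\bG\in\CC^{K\times K}$ with Gram matrix $\bM=\bG^H\bG$, define
\begin{equation}\label{eq:gamma}
\gamma(\bM)\triangleq\inf_{\bD,\bA}\left\{K\log_2\frac{\|\bG\bD\bA\|^2}{K}-\log_2|\det(\bG\bD)|^2\right\},
\qquad \Gamma_K\triangleq\sup_{\bM}\gamma(\bM).
\end{equation}
Here and below, $\bD=\diag(d_i)$ is a nonsingular complex diagonal matrix and $\bA$ is a nonsingular Gaussian integer matrix. By \cite[Th.~3]{SPFA}, the high-SNR gap of DIF on a channel of rank $K$ is $\gamma((\bH\bH^H)^{-1})$. The two-user result \cite[Th.~9]{SPFA}, together with its equality case, says that $\Gamma_2=\log_2\frac{1+\sqrt2}{2}$.

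Rescaling or permuting the columns of $\bG$ does not change $\gamma$. Moreover, $\gamma$ is continuous, since $(1-\epsilon)\bM\preceq\bM'\preceq(1+\epsilon)\bM$ implies $|\gamma(\bM)-\gamma(\bM')|\le K\log_2\frac{1+\epsilon}{1-\epsilon}$.

\section{Proposed Scheme}\label{sec:scheme}

\subsection{Precoding Structure for General SNR}

We use the regularized structure that is derived from uplink-downlink duality in \cite[Sec.~VI-B]{SPFA}, but we allow the powers $q_i$ to be unequal.

\medskip
\begin{theorem}\label{thm:snr}
For every $\bH$, $\SNR$ and $\bQ$,
\begin{equation}\label{eq:ach}
\rif\ge-\log_2\det\bM_{\bQ}-\gamma(\bM_{\bQ}).
\end{equation}
If $\bH$ has rank $K$, then $\csum-\rif\to\gamma((\bH\bH^H)^{-1})$ as $\SNR\to\infty$. Consequently,
\[
\sup_{M,\bH,\SNR}(\csum-\rif)=\Gamma_K.
\]
\end{theorem}
\begin{IEEEproof}
Let $\tilde\bH=\sqrt{\SNR}\,\bQ^{1/2}\bH$. Completing the square gives
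\begin{equation}\label{eq:ridge}
\min_{\bT_0}\ \|\tilde\bH\bT_0-\bD\bA\|^2+\|\bT_0\|^2=\trace(\bA^H\bD^H\bM_{\bQ}\bD\bA),
\end{equation}
with minimizer $\bT_0=\tilde\bH^H\bM_{\bQ}\bD\bA$. Take $\bT=\bT_0/\|\bT_0\|$, or $\bT=0$ if $\bT_0=0$, and $\alpha_i=\|\bT_0\|\sqrt{q_i\SNR}/d_i$. Then $\sum_i|d_i|^2\varepsilon_i$ is at most \eqref{eq:ridge}. By the inequality of arithmetic and geometric means,
\[
\rif\ge-\sum_i\log_2\varepsilon_i\ge\log_2|\det\bD|^2-K\log_2\frac{\trace(\bA^H\bD^H\bM_{\bQ}\bD\bA)}{K}.
\]
Optimizing over $\bD$ and $\bA$ proves \eqref{eq:ach}.

Now let $\bH$ have rank $K$, put $\gamma_0=\gamma((\bH\bH^H)^{-1})$, and let $\SNR\to\infty$. Suppose that $\bQ$ varies with $\SNR$ so that $-\log_2\det\bM_{\bQ}\ge K\log_2\SNR-O(1)$. By Hadamard's inequality, the $q_i$ stay bounded away from zero. Therefore
\begin{equation}\label{eq:limit}
\gamma(\bM_{\bQ})=\gamma\bigl((\bH\bH^H+\bQ^{-1}/\SNR)^{-1}\bigr)\to\gamma_0.
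\end{equation}
For the capacity-achieving $\bQ$, this gives $\rif\ge\csum-\gamma_0-o(1)$.

Conversely, take parameters with sum rate $R=\rif-o(1)$. Each term of \eqref{eq:rate} is at most $\log_2(1+\|\bh_i\|^2\SNR)$, so all $K$ terms are positive for large $\SNR$. In particular, $\alpha_i\ne0$. Choose $d_i$ with $|d_i|^2=1/\varepsilon_i$ and $d_i\alpha_i>0$, and put
\[
s^2=\sum_i\frac{(d_i\alpha_i)^2}{\SNR},\qquad q_i=\frac{(d_i\alpha_i)^2}{s^2\SNR},\qquad\bT_0=s\bT.
\]
Then $K=\sum_i|d_i|^2\varepsilon_i=\|\tilde\bH\bT_0-\bD\bA\|^2+s^2$, which is at least \eqref{eq:ridge}. Hence
\[
R=\log_2|\det\bD|^2\le-\log_2\det\bM_{\bQ}-\gamma(\bM_{\bQ}).
\]
Since $|\det\bA|\ge1$ implies $\gamma\ge0$, we may apply \eqref{eq:limit} to this $\bQ$, obtaining $R\le\csum-\gamma_0+o(1)$.

The last statement follows from \eqref{eq:ach} and the fact that $(\bH\bH^H)^{-1}$ can be any positive definite matrix.
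\end{IEEEproof}
\medskip

\begin{corollary}\label{cor:two}
For $K=2$, we have $\csum-\rif\le\log_2\frac{1+\sqrt2}{2}$ for every channel and every SNR, and this constant is optimal.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:snr} with the value of $\Gamma_2$ from \cite{SPFA}.
\end{IEEEproof}

\subsection{Blockwise Optimization}

It remains to study \eqref{eq:gamma}. We say that a basis $\bG$ of an $n$-dimensional space has \emph{price at most $c$ against $N$ targets} if, for all points $\bt_1,\ldots,\bt_N$ of that space, there are $\bD$ and $\bA$ such that $|\det(\bG\bD)|\ge1$ and
\[
\|\bG\bD\bA\|^2+\sum_{l=1}^N\dist(\bt_l,\bG\bD\ZZ[j]^n)^2\le cn.
\]
The price does not depend on the scaling or the order of the basis vectors. By scaling the GS norms to one and applying (L1) and (L2), we see that it is always at most $n+N/2$.

\medskip
\begin{lemma}\label{lem:block}
Partition the columns of $\bG$ into blocks $E_1,\ldots,E_p$ of sizes $n_1,\ldots,n_p$. Let $\bG_k$ consist of the columns in $E_k$, projected orthogonally to those in $E_1\cup\cdots\cup E_{k-1}$. If $\bG_k$ has price at most $c_k$ against $N_k=\sum_{l>k}n_l$ targets, then
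\[
\gamma(\bG^H\bG)\le\sum_kn_k\log_2c_k.
\]
\end{lemma}
\begin{IEEEproof}
We treat the blocks in the order $k=p,\ldots,1$. Suppose that the columns in the later blocks have been scaled and that $N_k$ integer combinations of them have been chosen. Let $\bt_l$ be the projections of these combinations on the span of $\bG_k$. Apply the hypothesis to the targets $\sqrt{c_k}\,\bt_l$, and scale the columns in $E_k$ by the resulting diagonal matrix divided by $\sqrt{c_k}$.

From each old combination, subtract the combination of these columns that corresponds to the lattice point nearest to $\bt_l$. Then adjoin the $n_k$ new combinations given by the integer matrix. The components in the spans of the later $\bG_l$ do not change, and the components in the span of $\bG_k$ have total squared norm at most $n_k$.

At the end, $\bA$ is block triangular and nonsingular, $\|\bG\bD\bA\|^2\le K$, and $|\det(\bG\bD)|^2\ge\prod_kc_k^{-n_k}$.
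\end{IEEEproof}
\medskip

\begin{corollary}\label{cor:explicit}
For every $K\ge2$,
\[
\Gamma_K\le\log_2\frac{1+\sqrt2}{2}+\sum_{k=3}^K\log_2\frac{k+1}{2}.
\]
\end{corollary}
\begin{IEEEproof}
Use two blocks, of sizes $1$ and $K-1$. The first has price at most $(K+1)/2$. The second has no targets, so its price is at most any number greater than $2^{\Gamma_{K-1}/(K-1)}$. Thus $\Gamma_K\le\Gamma_{K-1}+\log_2\frac{K+1}{2}$.
\end{IEEEproof}
\medskip

For example, $\Gamma_3<1.28$ and $\Gamma_4<2.60$ bits. For large $K$, this bound exceeds the true value by about $\log_2(\pi e/2)\approx2.09$ bits per user, as we show next.

\section{The Many-User Case}\label{sec:upper}

Corollary~\ref{cor:explicit} charges each target an error of $1/2$ per dimension. In this section we reduce the charge to nearly $1/(\pi e)$, while keeping the vectors that start inside a block short.

We say that a set $J$, disjoint from $S$, \emph{$B$-dominates} $S$ if
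\begin{equation}\label{eq:dom}
F(S\cup J)-F(X\cup J)\le y^S(S\setminus X)-B|S\setminus X|\qquad\text{for all }X\subseteq S.
\end{equation}
This property is preserved when the columns are rescaled or $J$ is enlarged. We will show that a set dominated by two small sets yields a nearly optimal quantizer: one small set spreads out the lattice, and the other randomizes the target. We then construct a partition into such blocks.

\subsection{Random Scaling}

Fix $0<\epsilon\le1/2$. Let $u_i$ be independent, with $1/u_i$ uniform on the annulus $\{w\in\CC:e^{-\epsilon}\le|w|^2\le1\}$, and let $\bU=\diag(u_i)$. Consider the measure
\[
\nu=\EE\Bigl[|u_1|^2\sum_{a\in\ZZ[j]}\delta_{u_1a}\Bigr]
\]
on $\CC$. It has an atom of mass at most $e^\epsilon$ at zero. By the change of variables $w=a/z$, the rest of $\nu$ has density
\[
\omega(z)=\frac{\#\{a\in\ZZ[j]:e^{-\epsilon}|z|^2\le|a|^2\le|z|^2\}}{\pi(1-e^{-\epsilon})|z|^2}.
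\]
This density tends to one as $|z|\to\infty$, and it is bounded by $e^c$ for some $c=c(\epsilon)>0$.

The next lemma combines lattice averaging, in the manner of \cite{Loeliger}, with the fractional moments of \cite{Gallager}.

\medskip
\begin{lemma}\label{lem:wrap}
Let $S$ and $J$ be disjoint. Let $\bv\in\CC^{S\cup J}$ be a nondegenerate Gaussian vector independent of $\bU$, and let $h(Z)$ be the differential entropy of $\bv_Z$. Given $\bU$, let $\varrho$ be the density of $\bv$ modulo $\bU\ZZ[j]^{S\cup J}$ with respect to the uniform probability measure $\mu$ on the quotient. For every $\eta>0$ there is $c'=c'(\epsilon,\eta)\ge c$ such that
\begin{equation}\label{eq:wrap}
\EE\int\varrho^{1+\epsilon}d\mu\le e^{\eta|S|+c|J|}\sum_{Z\subseteq S\cup J}\ \sum_{Z'\subseteq S\setminus Z}e^{\epsilon\,\tau(Z,Z')},
\end{equation}
where
\[
\tau(Z,Z')=2\epsilon|Z|+\min\bigl\{c|Z'|-h(Z),\ c'|Z'|-h(Z\cup Z')\bigr\}.
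\]
\end{lemma}
\begin{IEEEproof}
Let $p$ be the density of $\bv$ and $p_Z$ that of $\bv_Z$. We have $\varrho(\bv)=|\det\bU|^2\sum_{\ba}p(\bv+\bU\ba)$. By Jensen's inequality in $\bU$,
\[
\EE\int\varrho^{1+\epsilon}d\mu=\EE[\varrho(\bv)^\epsilon]\le\EE\left[\Bigl(\int p(\bv+\bz)\prod_i\nu(dz_i)\Bigr)^\epsilon\right].
\]
Choose $r\ge1$ so that $\omega(z)\le e^\eta$ for $|z|>r$. We use the bounds
\[
\nu\le e^\epsilon\delta_0+e^c1_{|z|\le r}\,dz+e^\eta dz\quad\text{on }S,
\qquad \nu\le e^\epsilon\delta_0+e^c\,dz\quad\text{on }J.
\]
Expand the product. Let $Z$ be the set of coordinates where the atom is chosen, and $Z'$ the set where the disc is chosen. The conditional density of $\bv_{Z'}$ given $\bv_Z$ is at most $e^{|Z'|+h(Z)-h(Z\cup Z')}$. The corresponding term of the integral is therefore at most
\[
e^{\eta|S|+c|J|+\epsilon|Z|+c|Z'|}\,p_Z(\bv_Z)\min\bigl\{1,\ (\pi er^2)^{|Z'|}e^{h(Z)-h(Z\cup Z')}\bigr\}.
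\]
The result follows, with $c'=c+\ln(\pi er^2)$, from the subadditivity of $x\mapsto x^\epsilon$ and from
$\EE[p_Z(\bv_Z)^\epsilon]=(1+\epsilon)^{-|Z|}e^{\epsilon(|Z|-h(Z))}\le e^{\epsilon(\epsilon|Z|-h(Z))}$.
\end{IEEEproof}

\subsection{Dominated Blocks}

\begin{theorem}\label{thm:quant}
For every $0<\epsilon\le1/2$ there are $\ell,B,n_0\ge1$ and $0<\delta\le1$ with the following property. Let the columns of a nonsingular $\bG$ be partitioned into $S,J_1,J_2$ and scaled so that their GS norms, in this order, equal one. Suppose that $|S|=n\ge n_0$, that $|J_1|+|J_2|\le\delta n$, and that each of $J_1,J_2$ $B$-dominates $S$. Then there is a random $\bD$, with $|\det\bD|\ge1$ and all $|d_i|\le\ell$, such that for every $\bt$,
\[
\EE\bigl[\dist(\bt,\bG\bD\ZZ[j]^{S\cup J_1\cup J_2})^2\bigr]\le\Bigl(\frac1{\pi e}+O(\sqrt\epsilon)\Bigr)n.
\]
The implied constant is absolute.
\end{theorem}
\begin{IEEEproof}
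Let $S_1=S\cup J_1$ and $S_2=S_1\cup J_2$. By the normalization, $F$ is nonnegative and vanishes on initial segments of the order. Choose $\beta=\beta(\epsilon)>0$ so that
\begin{equation}\label{eq:beta}
e^{-\epsilon^2}+2e^{\epsilon(c-\beta)}\le1,
\end{equation}
and let $\ell=e^{(\beta+\epsilon)/2}$. In this proof, $o(\cdot)$ refers to $n,B\to\infty$ and $\delta\to0$ with $\epsilon$ fixed, uniformly in $\bG$ and $\bt$.

\smallskip
\emph{1) The scaling.} For $Z\subseteq S_1$, let $f(Z)=F(S_1\setminus Z)$. This function is nonnegative and submodular, with $f(\emptyset)=f(S_1)=0$. By \eqref{eq:dom}, $f(X)\ge B|X|$ for $X\subseteq S$. Hence the partial minimum
\[
\bar f(Y)=\min_{X\subseteq S}\,\{f(X\cup Y)-B|X|\},\qquad Y\subseteq J_1,
\]
is submodular, with $\bar f(\emptyset)=0$ and $\bar f(J_1)=-Bn$.

We apply the greedy construction of \cite{Edmonds}. Let $Y_k$ consist of the last $k$ elements of $J_1$, and put $b_i=\bar f(Y_k)-\bar f(Y_{k-1})$ for $i\in Y_k\setminus Y_{k-1}$. Submodularity gives $b(Y)\le\bar f(Y)$ for all $Y\subseteq J_1$. It also gives $f(X\cup Y_k)-f(X\cup Y_{k-1})\le f(Y_k)-f(Y_{k-1})=0$, so $b_i\le0$.

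Set $x_i=\beta$ on $S$, $x_i=\beta b_i/B$ on $J_1$, and $x_i=0$ on $J_2$. Then
\begin{equation}\label{eq:x}
x(S_1)=0,\qquad x(Z)\le\frac\beta Bf(Z)\quad\text{for all }Z\subseteq S_1.
\end{equation}
Let $d_i=u_ie^{x_i/2}$, so that $|\det\bD|\ge1$ and $|d_i|\le\ell$. Let $\Lambda$ be the lattice generated by $(d_i\bg_i)_{i\in S_1}$, let $\mathcal E$ be its span, and let $\mu$ be the uniform probability measure on $\mathcal E/\Lambda$. We apply Lemma~\ref{lem:wrap}, with $J=J_1$, to coefficient vectors in the basis $(e^{x_i/2}\bg_i)_{i\in S_1}$.

\smallskip
\emph{2) A short Gaussian vector is nearly uniform modulo $\Lambda$.} Let $\bw_1\sim\CN(0,\sigma^2\bI)$ on $\mathcal E$, where $\pi e\sigma^2=e^{3\epsilon}$, and let $\varrho_1$ be its density modulo $\Lambda$. We claim that
\begin{equation}\label{eq:rho1}
\EE\int\varrho_1^{1+\epsilon}d\mu\le e^{o(n)}.
\end{equation}
By \eqref{eq:entropy} and \eqref{eq:x}, for $B\ge2\beta$,
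\[
h(Z)=3\epsilon|Z|+f(Z)-x(Z)\ge3\epsilon|Z|+f(Z)/2.
\]
Fix $\eta>0$ and let $C_1=2c'+6/\epsilon$. A term of the sum in \eqref{eq:wrap} with $f(Z)>C_1n$ or $f(Z\cup Z')>C_1n$ is at most $e^{-3n}$. There are at most $3^{2n}$ terms, so these contribute at most one in total.

For the remaining terms, fix $Y=Z\cap J_1$, for which there are $e^{o(n)}$ choices. Let $X^*\subseteq S$ minimize $f(X\cup Y)-\sqrt B|X|$. If $X\subseteq S$ satisfies $f(X\cup Y)\le C_1n$, then
\[
\sqrt B\,|X\setminus X^*|\le f(X\cup X^*\cup Y)-f(X^*\cup Y)\le f(X\cup Y)\le C_1n.
\]
The existence of such an $X$ also implies $f(X^*\cup Y)\le(C_1+\sqrt B)n$, and hence $x(X^*\cup Y)\le o(n)$ by \eqref{eq:x}.

In each remaining term, therefore, the sets $X=Z\cap S$ and $Z'$ have only $o(n)$ elements outside $X^*$. These elements can be chosen in $e^{o(n)}$ ways. Moreover,
\[
\tau(Z,Z')\le-\epsilon|X|+c|Z'|+x(Z)\le-\epsilon|X\cap X^*|+(c-\beta)|X^*\setminus X|+o(n).
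\]
Each element of $X^*$ lies in $X$, in $Z'$, or in neither. Summing over these choices gives at most
\[
e^{o(n)}\bigl(e^{-\epsilon^2}+2e^{\epsilon(c-\beta)}\bigr)^{|X^*|}\le e^{o(n)}
\]
by \eqref{eq:beta}. Thus \eqref{eq:wrap} is at most $e^{\eta n+o(n)}$. Since $\eta$ is arbitrary and $\beta$ does not depend on it, \eqref{eq:rho1} follows.

\smallskip
\emph{3) Randomizing the target.} Apply nearest-plane rounding to $\bt$ with the vectors $d_i\bg_i$, $i\in J_2$, from last to first, always choosing a nearest \emph{nonzero} Gaussian integer $a_i$. This gives
\[
\bt-\sum_{i\in J_2}a_id_i\bg_i=\bt'+\bz,\qquad\bt'\in\mathcal E,\quad\bz\perp\mathcal E.
\]
Each GS coordinate of $\bz$ has modulus at most $|u_i|<2$. Given the preceding steps, it is a constant minus $u_ia_i$. Since $a_i\ne0$ and $|u_i|\ge1$, its conditional density is at most $\sup\omega\le e^c$. Hence the law of $\bz$ is at most $e^{o(n)}$ times the law $\CN(0,\epsilon\bI)$ on $\mathcal E^\perp$. Note that $\bz$ is independent of $\Lambda$.

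Let $\bw_2\sim\CN(0,\epsilon\bI)$ on $\mathcal E$ be independent of everything else. In the basis $(e^{x_i/2}\bg_i)_{i\in S_2}$, the vectors $\bt'-\bw_2$ and $\bt-(\bz+\bw_2)$ have the same coefficients on $S_1$. If $\bz$ is replaced by a $\CN(0,\epsilon\bI)$ vector, these coefficients become Gaussian, with
\[
h(Z)=|Z|\ln(\pi e\epsilon)+F(S_2\setminus Z)-x(Z),\qquad Z\subseteq S_1.
\]
Let $\varrho_2$ be the resulting density modulo $\Lambda$. Apply submodularity to $S_2\setminus Z$ and $S\cup J_2$, and then \eqref{eq:dom} for $J_2$. This gives
\[
F(S_2\setminus Z)\ge F((S\setminus Z)\cup J_2)-F(S\cup J_2)\ge B|Z\cap S|.
\]
Therefore $h(Z)\ge(B-\beta)|Z\cap S|+|Z|\ln\epsilon$. Using the second entry of the minimum in $\tau$, we find that for fixed $\eta$ the sum in \eqref{eq:wrap} is at most $e^{o(n)}(1+o(1))^n$. So \eqref{eq:rho1} also holds for $\varrho_2$.

\smallskip
\emph{4) Concentration.} By Markov's inequality, with probability $1-o(1)$ the lattice $\Lambda$ satisfies $\int\varrho_k^{1+\epsilon}d\mu\le e^{o(n)}$ for $k=1,2$. Fix such a $\Lambda$. By H\"older's inequality, for every measurable $\Omega\subseteq\mathcal E/\Lambda$,
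\begin{equation}\label{eq:holder}
\max\{\Pr(\bw_1\in\Omega),\ \Pr(\bt'-\bw_2\in\Omega)\}\le e^{o(n)}\mu(\Omega)^{\epsilon/(1+\epsilon)}.
\end{equation}
Let $r^2=(1+\epsilon)\sigma^2|S_1|$. Since $\Pr(\|\bw_1\|\le r)\ge\epsilon/(1+\epsilon)$, we obtain $\mu\{\dist(\cdot,\Lambda)\le r\}\ge e^{-o(n)}$.

The measure $\mu$ comes from the uniform measure on a box with sides at most $\ell$, which is an $\ell$-Lipschitz image of a standard real Gaussian vector. By Gaussian concentration \cite[Th.~5.6]{BLM}, under $\mu$ the distance to $\Lambda$ deviates from its mean by $s$ or more in a given direction with probability at most $e^{-s^2/(2\ell^2)}$. The mean is therefore eventually at most $r+\sqrt{\epsilon n}$, and
\[
\mu\{\dist(\cdot,\Lambda)>r+2\sqrt{\epsilon n}\}\le e^{-\epsilon n/(2\ell^2)}.
\]
Applying \eqref{eq:holder} again, we conclude that with probability $1-o(1)$,
\[
\dist(\bt,\bG\bD\ZZ[j]^{S_2})\le\dist(\bt'-\bw_2,\Lambda)+\|\bw_2\|+\|\bz\|\le r+5\sqrt{\epsilon n}.
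\]
On the complementary event, the squared distance is at most $\ell^2n$ by (L1). Taking expectations completes the proof.
\end{IEEEproof}

\subsection{Partitioning the Users}

An index $v\in S$ is called \emph{$C$-local in $S$} if it lies in a set $P\subseteq S$ with $|P|+\xi_S(P)\le C$.

Local indices provide short vectors. Indeed, if $y^S=0$, then the logarithms of the squared GS norms of $P$ are nonnegative and sum to $\xi_S(P)$. Apply (L2) to $P$ after any scaling with $|d_i|\le\ell$. It shows that
\begin{equation}\label{eq:local}
\text{a $C$-local index leads a lattice vector of squared norm at most }\ell^2Ce^C.
\end{equation}

\begin{theorem}\label{thm:partition}
For all $B\ge1$, $\theta>0$ and integers $L\ge1$, there is $C$ such that the following holds. For every $K\ge L$ and every nonsingular $\bG\in\CC^{K\times K}$, the columns can be partitioned into possibly empty blocks $E_1,\ldots,E_{L+1}$, with subsets $S_k\subseteq E_k$, so that in the projected bases $\bG_k$ of Lemma~\ref{lem:block}:
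\begin{itemize}
\item[(i)] for $k\le L$, the set $E_k\setminus S_k$ has at most $3\theta K$ elements and is the disjoint union of two sets that each $B$-dominate $S_k$;
\item[(ii)] $|E_{L+1}\setminus S_{L+1}|\le L\theta K$;
\item[(iii)] for every $k$, all but at most $3K/L$ elements of $S_k$ are $C$-local in $S_k$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
\emph{1) Closures.} For disjoint sets $V,J$ and $X\subseteq V$, let
\[
\phi_{V,J}(X)=F(X\cup J)-F(V\cup J)+y^V(V\setminus X)+B|X|.
\]
This function is nonnegative and submodular, and $\phi_{V,J}(V)=B|V|$. Let $\Psi(V,J)\in[0,BK]$ be its minimum. Its minimizers are closed under union; let $\cl(V,J)$ be the largest one. By minimality,
\begin{equation}\label{eq:closed}
F(P\,|\cl(V,J)\cup J)-y^V(P)\ge-B|P|\qquad\text{for all }P\subseteq V\setminus\cl(V,J).
\end{equation}

We claim that $\Psi$ and $\cl$ are nondecreasing when a new index is added to $J$, and also when a new index $v>\max V$ is added to $V$. For $\Psi$, this follows from
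\[
\phi_{V,J\cup v}(X)\ge\phi_{V,J}(X),\qquad
\phi_{V\cup v,J}(X)\ge\phi_{V,J}(X),\qquad
\phi_{V\cup v,J}(X\cup v)=\phi_{V,J\cup v}(X)+B.
\]
For $\cl$, we use the argument of \cite{Topkis}. Both before and after the addition, $T=\cl(V,J)\cup J$ is the largest minimizer of the submodular function $F(T)+\sum_{i\in T\cap V}(B-y_i^V)$ over $J\subseteq T\subseteq V\cup J$, and the new function extends the old one. The intersection of the two minimizers is feasible for the old problem. By submodularity, their union is optimal for the new one.

\smallskip
\emph{2) The invariant.} Split $\{1,\ldots,K\}$ into consecutive intervals $I_1,\ldots,I_L$ of size at most $2K/L$. The block $E_k$ is constructed in stage $k$, during which $F$ refers to the columns projected orthogonally to $E_1\cup\cdots\cup E_{k-1}$.

At the start of stage $k$, let $U$ be the set of indices in $I_1\cup\cdots\cup I_{k-1}$ that are not yet assigned to a block. We maintain sets $P_v$ with $v\in P_v\subseteq U$, for $v\in U$, such that
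\begin{equation}\label{eq:inv}
\text{each index lies in at most $C_k$ of the sets $P_v$},\qquad\sum_{v\in U}\xi_U(P_v)\le C_kK.
\end{equation}
Here $C_k$ depends only on $k$, $B$ and $\theta$. Initially $U$ is empty and $C_1=1$.

\smallskip
\emph{3) Filling reservoirs.} Let $r=\lceil1/\theta\rceil$ and $m=\lceil2^r(B+2)/\theta\rceil$. Start with $V=U$ and with $2^r$ empty sets, called reservoirs. Visit the indices $v\in I_k$ in increasing order. For each reservoir $J$, let
\[
P_{v,J}=v\cup\bigl(\cl(V,J\cup v)\setminus\cl(V,J)\bigr),
\]
and test the following conditions:
\begin{itemize}
\item[(a)] $\Psi(V,J\cup v)>\Psi(V,J)+m$;
\item[(b)] $|P_{v,J}|>m$;
\item[(c)] some element of $P_{v,J}$ lies in $m^2$ sets already recorded for $J$.
\end{itemize}
If some reservoir satisfies one of them, add $v$ to one such reservoir. Otherwise, add $v$ to $V$ and record $P_{v,J}$ for every $J$.

By monotonicity, a reservoir receives at most $BK/m$ indices through (a) and at most $K/m$ through (b). Its recorded sets have total size at most $mK$, so at most $K/m$ indices reach multiplicity $m^2$. Each addition through (c) moves one of these permanently into the closure. Thus each reservoir has at most $(B+2)K/m$ elements, and all reservoirs together have at most $\theta K$.

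\smallskip
\emph{4) The block.} From now on, $V$ and the reservoirs have their final values, and $y=y^V$. Place the reservoirs at the leaves of a binary tree of depth $r$, and associate with each node the union of the reservoirs below it. Starting at the root, move to a child whenever this reduces the size of the closure by more than $\theta K$. This cannot happen $r$ times. So we stop at a node $J^*=J'\cup J''$, with children $J'$ and $J''$, such that
\[
X'=\cl(V,J')\quad\text{and}\quad X''=\cl(V,J'')
\]
each omit at most $\theta K$ elements of their common superset $X^*=\cl(V,J^*)$. Put
\[
E_k=X^*\cup J^*,\qquad S_k=X'\cap X'',\qquad J_1=J'\cup(X'\setminus S_k),\qquad J_2=J''\cup(X^*\setminus X').
\]
Assign all other reservoirs to $E_{L+1}$.

The sets $S_k,J_1,J_2$ partition $E_k$, and $|J_1|+|J_2|\le3\theta K$. For $X\subseteq S_k$, the inequality $\phi_{V,J'}(X')\le\phi_{V,J'}(X\cup(X'\setminus S_k))$ reads
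\[
F(S_k\cup J_1)-F(X\cup J_1)\le y(S_k\setminus X)-B|S_k\setminus X|.
\]
Since $y_i\le y_i^{S_k}$, the set $J_1$ $B$-dominates $S_k$. The same argument applies to $J''\cup(X''\setminus S_k)$, which is contained in $J_2$. This proves (i).

Next, let $P\subseteq V$. By submodularity and \eqref{eq:closed}, $\xi_V(P\cap X')\le\xi_V(P)+B|P\setminus X'|$, and likewise for $X''$. Applying both inequalities gives, for $v\in U$,
\[
\xi_{S_k}(P_v\cap S_k)\le\xi_V(P_v\cap S_k)\le\xi_U(P_v)+B|P_v|.
\]
By \eqref{eq:inv} and Markov's inequality, all but $K/L$ elements of $U\cap S_k$ are $L(B+2)C_k$-local in $S_k$. Since $S_k\setminus U\subseteq I_k$, this proves (iii) for $k\le L$.

\smallskip
\emph{5) Restoring the invariant.} The new unassigned set is $U^+=V\setminus X^*$. Fix a reservoir $J$ below the node $J^*$, and let $P_v=P_{v,J}$ for $v\in V\setminus U$. For $v\in U^+$, put $P_v^+=P_v\setminus X^*$. Each index lies in at most $C_k+m^2$ of these sets.

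If $v\in U^+\cap U$, submodularity gives
\[
F(P_v^+|E_k)-y(P_v^+)\le\xi_U(P_v)-\xi_U(P_v\cap X^*)\le\xi_U(P_v).
\]
If $v\in U^+\setminus U$, let $V^\circ,J^\circ$ be the values of $V,J$ when $v$ was tested, and let $T=\cl(V^\circ,J^\circ)\cup J^\circ\subseteq E_k$. Since (a) failed and $F(v|V^\circ\cup J^\circ)\le y_v$,
\[
F(P_v|T)-y(P_v)\le\Psi(V^\circ,J^\circ\cup v)-\Psi(V^\circ,J^\circ)\le m.
\]
The set $P'=P_v\cap X^*$ lies in $V^\circ\setminus T$, so $F(P'|T)-y(P')\ge-Bm$ by \eqref{eq:closed}. Subtracting and using $T\cup P'\subseteq E_k$, we get $F(P_v^+|E_k)-y(P_v^+)\le(B+1)m$.

After projecting orthogonally to $E_k$, the numbers $y_i$ are replaced by $y_i^+=F(i|E_k\cup U^+_{<i})\le y_i$. Their total decrease is
\[
\sum_{i\in U^+}(y_i-y_i^+)=\Psi(V,J^*)-B|X^*|\le BK.
\]
Hence the new value of the sum in \eqref{eq:inv} is at most $\bigl(C_k+(B+1)m+(C_k+m^2)B\bigr)K$, and the invariant is restored.

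After stage $L$, let $S_{L+1}$ be the set of unassigned indices and add it to $E_{L+1}$. Then (ii) holds, and (iii) for $k=L+1$ follows from \eqref{eq:inv} by Markov's inequality.
\end{IEEEproof}

\subsection{Achievable Gap}

\begin{theorem}\label{thm:upper}
We have $\Gamma_K\le K\log_2\frac{K}{\pi e^2}+o(K)$.
\end{theorem}
\begin{IEEEproof}
Fix $\epsilon$ and take $\ell,B,n_0,\delta$ from Theorem~\ref{thm:quant}. Apply Theorem~\ref{thm:partition} with $L=\lceil\ell^2/\epsilon\rceil$ and $\theta=\epsilon\delta/(3L)$. Let $K$ be large in terms of $\epsilon$. We bound the price of each block against $N_k$ targets.

First suppose that $k\le L$ and $|S_k|\ge\epsilon K/L$. After normalization, Theorem~\ref{thm:quant} applies to $\bG_k$. For any $N_k$ targets, some realization of $\bD$ therefore gives a total squared distance of at most $N_kn_k(1/(\pi e)+O(\sqrt\epsilon))$. For each index of $E_k$, choose a vector led by that index, using \eqref{eq:local} for the local indices and (L2) for the at most $4K/L$ others. These vectors are linearly independent, and their total squared norm is at most
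\[
n_k\ell^2(Ce^C+4K/L)\le5\epsilon Kn_k.
\]
Thus the price is at most $N_k/(\pi e)+\kappa K$, where $5\epsilon\le\kappa=O(\sqrt\epsilon)$.

The last block has no targets. Order it with $S_{L+1}$ first and scale its GS norms to one. The same choice of vectors gives a price of at most $Ce^C+3K/L+\epsilon K\le\kappa K$.

The remaining blocks contain at most $2\epsilon K$ indices in total, and each has price at most $K$. Lemma~\ref{lem:block} now gives
\begin{align*}
\gamma(\bG^H\bG)&\le\sum_{i=0}^{K-1}\log_2\Bigl(\frac{i}{\pi e}+\kappa K\Bigr)+2\epsilon K\log_2\frac1\epsilon\\
&\le K\log_2K+K\int_0^1\log_2\Bigl(\frac{s}{\pi e}+\kappa\Bigr)ds+2\epsilon K\log_2\frac1\epsilon.
\end{align*}
As $\epsilon\to0$, the integral tends to $-\log_2(\pi e^2)$.
\end{IEEEproof}
\medskip

The integer matrix in this proof is unitriangular up to a permutation. In view of the next section, this structure, proposed in \cite{VS}, costs only $o(1)$ bits per user in the worst-case gap.

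\section{A Worst-Case Channel}\label{sec:lower}

\subsection{Construction}

Throughout this section, $K$ is large and all implied constants are absolute. Let
\[
\alpha=K^{-0.9},\qquad\Delta=\lceil K^{0.92}\rceil,\qquad q=\lceil K^{0.3}\rceil,\qquad R=K^3e^{\alpha K},\qquad K'=K-3\Delta,
\]
and put $\sigma_i=e^{-\alpha i/2}$ and $N_i=\max\{K'-i+1,1\}$. We take
\[
\bG=\diag(\sigma_1,\ldots,\sigma_K)\,\bW,
\]
where $\bW\in\CC^{K\times K}$ has independent $\CN(0,1)$ entries. The corresponding channel is $\bH=\bG^{-1}$.

For $0\le m<k\le K$, let $\bTh=\diag(\theta_1,\ldots,\theta_k)$, where $\theta_i=\sigma_i^2/K$ for $i\le m$ and $\theta_i=N_i\sigma_i^2$ for $i>m$.

\medskip
\begin{lemma}\label{lem:regular}
With probability $1-o(1)$,
\begin{equation}\label{eq:R1}
\|\bW\|\le K^2,\qquad\|\bW^{-1}\|\le K^2,\qquad|\det\bW|^2\le K\cdot K!,
\end{equation}
and, whenever $k\ge m+\Delta$, every $k\times m$ submatrix $\bW_0$ of the first $k$ rows of $\bW$ satisfies
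\begin{equation}\label{eq:R2}
\frac{\det\bTh\,\det(\bW_0^H\bW_0)}{\det(\bW_0^H\bTh\bW_0)}\ge\frac{e^{-K^{0.91}}}{(k-m)!}\prod_{i=m+1}^kiN_i\sigma_i^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $\EE\|\bW\|^2=K^2$ and $\EE|\det\bW|^2=K!$. The squared norm of each row of $\bW^{-1}$ is the reciprocal of a standard exponential variable. These facts give \eqref{eq:R1}.

Let $p=\lceil\sqrt K\rceil$. A gamma variable $\chi$ of shape $s$ satisfies $\EE(\chi/s)^p\le e^{p^2/s}$, and also $\EE(\chi/s)^{-p}\le e^{2p^2/s}$ if $s\ge2p$. The determinant $\det(\bW_0^H\bW_0)$ is a product of independent gamma variables of shapes $k-m+1,\ldots,k$. The squared modulus of each $m\times m$ minor is such a product with shapes $1,\ldots,m$.

Let $e_m(\theta)$ be the $m$th elementary symmetric polynomial in the $\theta_i$. By the Cauchy--Binet formula and Minkowski's inequality, the $L^p$ norm of $\det(\bW_0^H\bTh\bW_0)$ is at most $m!\,e_m(\theta)e^{O(p\ln K)}$. By Markov's inequality,
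\[
\det(\bW_0^H\bW_0)\ge e^{-K^{0.6}}\frac{k!}{(k-m)!},\qquad
\det(\bW_0^H\bTh\bW_0)\le e^{K^{0.6}}m!\,e_m(\theta),
\]
except with probability $e^{-K^{1.1}+O(K\ln K)}$. This allows a union bound over the at most $K2^K$ submatrices. Finally,
\[
e_m(\theta)\le\sigma_m^{2m}\prod_{i=1}^k\Bigl(1+\frac{\theta_i}{\sigma_m^2}\Bigr)
\le\prod_{i=1}^m\theta_i\prod_{i=1}^k\bigl(1+Ke^{-\alpha|i-m|}\bigr)
\le e^{O(\alpha^{-1}\ln^2K)}\prod_{i=1}^m\theta_i,
\]
which gives \eqref{eq:R2}.
\end{IEEEproof}

\subsection{Energy of the Beamforming Vectors}

Let $\mathcal D$ be the set of diagonal matrices with entries $\exp((a+jb)/R^2)$, where $a,b\in\ZZ$ and $|a|,|b|\le K^3R^2$. It has $e^{O(K^{1.1})}$ elements.

For a given $\bD$, we permute its entries, together with the columns of $\bW$ and the rows of $\bA$, so that $|d_1|\le\cdots\le|d_K|$. This changes neither $\bG\bD\bA$ nor the law of $\bW$. We then define
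\[
\psi_i=\ln\bigl(iN_i\sigma_i^2|d_i|^2/\pi\bigr).
\]

\begin{lemma}\label{lem:energy}
There is a sequence $\epsilon_K\to0$ such that the following holds with probability $1-o(1)$. Let $\bD\in\mathcal D$ and $\bA$ be such that $\bT=\bG\bD\bA$ satisfies $\|\bT\|^2\le2K$, and let $0\le m<K'$. Then at least $N_{m+1}$ columns $\bt$ of $\bT$ admit an index $k\in(m,K]$ with
\begin{equation}\label{eq:interval}
\sum_{i=m+1}^k\bigl((1+\epsilon_K)N_i|t_i|^2+\epsilon_K-\psi_i\bigr)\ge0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $\bD$ and $m$, and let $\Phi(k)=\sum_{m<i\le k}\psi_i$. If $\Phi(k)\le0$ for some $k>m$, every column satisfies \eqref{eq:interval}. We may therefore assume that $\Phi(k)>0$ for all $k>m$. In particular $|d_{m+1}|\ge1/K$, so
\[
\rho_0\triangleq|d_{m+2\Delta}|/K^2\ge K^{-3}.
\]
Let $\Lambda=\bigoplus_{i>m}d_i\ZZ[j]\subseteq\CC^{K-m}$.

\smallskip
\emph{1) Counting points.} For a radius $\rho\ge\rho_0$, define
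\[
k_1=m+\#\{i>m:|d_i|\le\rho/K^2\},\qquad k_2=m+\#\{i>m:|d_i|\le K^2\rho\}.
\]
Let $k=k(\rho)=\lceil(k_1+k_2)/2\rceil$, $w=k_2-k_1$ and $s=k-m$. Since $k_2\ge m+2\Delta$, we have $s\ge\Delta$.

We use the inequality $\sum_{a\in\ZZ}e^{-\lambda(a-x)^2}\le1+\sqrt{\pi/\lambda}$ in each real coordinate. It shows that the number of points of $\Lambda$ in any ball of radius $(1+2/K)\rho$ is at most
\begin{equation}\label{eq:count}
e^{s+O(1)}\prod_{i>m}\Bigl(1+\sqrt{\frac\pi s}\,\frac{\rho}{|d_i|}\Bigr)^2
\le e^{O((w+1)\ln K)}\,\frac{\rho^{2s}}{s!}\prod_{i=m+1}^k\frac{\pi}{|d_i|^2}.
\end{equation}

To control the error term, note that $\psi_i=\ln\rho^2-\alpha i+O(\ln K)$ for $k_1<i\le k_2$. On $[k_1,k_2]$, the function $\Phi$ is thus within $O(w\ln K)$ of a parabola with second derivative $-\alpha$. It is nonnegative at both endpoints, so $\Phi(k)\ge\alpha w^2/8-O((w+1)\ln K)$. Considering separately the cases where $w$ is above or below $\alpha^{-1}\ln^2K$, we obtain
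\begin{equation}\label{eq:width}
(w+1)\ln K=O\bigl(K^{0.91}+\Phi(k)/\ln K\bigr).
\end{equation}

\smallskip
\emph{2) A first moment.} Let $\mathcal S\subseteq\CC^{K-m}$ be a subspace of dimension less than $q$. Call $\bz\in\Lambda$ a \emph{candidate} if $\|\bz\|\le R$ and $\dist(\bz,\mathcal S)\ge\rho_0$. For a candidate, round this distance down to a number $\rho=\rho_0(1+1/K)^l$ with $l\ge0$ an integer, and let $k=k(\rho)$. Write the first $k$ rows of $\bW$ as $[\bW_0\ \bW_1]$, where $\bW_0$ has $m$ columns, and put
\[
\mathcal Q(\bz)=\min_{\bv\in\CC^m}\|\bTh^{1/2}(\bW_0\bv+\bW_1\bz)\|^2.
\]

Condition on the first $m$ columns of $\bW$, assumed to satisfy \eqref{eq:R2} for every $k\ge m+\Delta$, and on the action of the other columns on $\mathcal S$. Then $\mathcal Q(\bz)$ is the squared norm of a Gaussian vector on the orthogonal complement of the range of $\bTh^{1/2}\bW_0$. Its covariance is $\dist(\bz,\mathcal S)^2$ times the compression of $\bTh$ to this $s$-dimensional space. By Jacobi's formula, the determinant of the compression is the left side of \eqref{eq:R2}. Bounding the Gaussian density by its maximum gives
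\[
\EE\bigl[e^{-\mathcal Q(\bz)}\bigr]\le e^{K^{0.91}}\frac{s!}{\rho^{2s}}\prod_{i=m+1}^k\frac1{iN_i\sigma_i^2}.
\]

There are $O(K^{1.1})$ possible values of $\rho$. For each of them, a $(\rho/K)$-net of the ball of radius $R$ in $\mathcal S$ shows that the candidates are covered by $e^{O(K^{0.4})}$ balls of radius $(1+2/K)\rho$. Together with \eqref{eq:count} and \eqref{eq:width}, this gives an absolute constant $C$ such that
\[
\sum_{\text{candidates }\bz}\EE\exp\Bigl(\Bigl(1-\frac C{\ln K}\Bigr)\Phi(k)-\mathcal Q(\bz)\Bigr)\le e^{CK^{0.91}}.
\]
Call a candidate \emph{exceptional for $\mathcal S$} if
\[
\mathcal Q(\bz)<\Bigl(1-\frac C{\ln K}\Bigr)\Phi(k)-(C+1)K^{0.91}.
\]
The conditional expected number of exceptional points is at most $e^{-K^{0.91}}$.

\smallskip
\emph{3) A union bound.} Consider sequences $\bz_1,\ldots,\bz_q$ in which each point is exceptional for the span of its predecessors. For a given sequence, whether the first $l$ points have this property depends only on the first $m$ columns of $\bW$ and on the action of the other columns on the span of these points. By successive conditioning, the probability that the first $m$ columns satisfy \eqref{eq:R2} and such a sequence exists is at most $e^{-qK^{0.91}}\le e^{-K^{1.21}}$.

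There are only $e^{O(K^{1.1})}$ pairs $(\bD,m)$. Hence, with probability $1-o(1)$, the conclusions of Lemma~\ref{lem:regular} hold and no pair admits such a sequence. For each pair, let $\mathcal S$ be the span of a maximal shorter sequence. Then $\dim\mathcal S<q$ and no point is exceptional for $\mathcal S$.

\smallskip
\emph{4) Using the rank of $\bA$.} By \eqref{eq:R1}, $\|\bD\bA\|\le\|\bG^{-1}\|\,\|\bT\|\le R$. The last $K-m$ coordinates of each column of $\bD\bA$ form a point $\bz\in\Lambda$.

Suppose that more than $m+3\Delta$ columns have $\dist(\bz,\mathcal S)<\rho_0$. These columns are linearly independent, so their rows with index greater than $m+2\Delta$ contain a nonsingular $\Delta\times\Delta$ submatrix. Since $\bA$ is integral, its determinant has modulus at least $(K^2\rho_0)^\Delta$. On the other hand, it has norm at most $R$ and is within $K\rho_0$ of a matrix of rank less than $q$. Its determinant thus has modulus at most $R^q(K\rho_0)^{\Delta-q}$. It follows that $K^\Delta\le e^{O(K^{0.4})}$, which is false.

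Therefore at least $K'-m=N_{m+1}$ columns give candidates, none of which is exceptional. For the corresponding columns $\bt$ of $\bT$, the definition of $\bTh$ gives
\[
2+\sum_{i=m+1}^kN_i|t_i|^2\ge\mathcal Q(\bz)\ge\Bigl(1-\frac C{\ln K}\Bigr)\Phi(k)-(C+1)K^{0.91}.
\]
Since $k-m\ge K^{0.92}$, this implies \eqref{eq:interval} with $\epsilon_K=O(1/\ln K)$.
\end{IEEEproof}

\subsection{Gap to Sum Capacity}

We can now prove the main result.

\medskip
\begin{theorem}\label{thm:main}
As $K\to\infty$,
\[
\sup_{M,\bH,\SNR}(\csum-\rif)=\Gamma_K=K\log_2\frac{K}{\pi e^2}+o(K).
\]
\end{theorem}
\begin{IEEEproof}
By Theorems~\ref{thm:snr} and~\ref{thm:upper}, it suffices to bound $\gamma(\bG^H\bG)$ from below for a realization satisfying Lemmas~\ref{lem:regular} and~\ref{lem:energy}. The objective in \eqref{eq:gamma} is unchanged when $\bD$ is multiplied by a scalar, so we may assume that $\|\bG\bD\bA\|^2=K$. We must show that
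\begin{equation}\label{eq:goal}
\ln|\det(\bG\bD)|^2\le-K\ln\frac K{\pi e^2}+o(K).
\end{equation}

We may also assume that $|\det(\bG\bD)|^2\ge K^{-K}$. Every row of $\bA$ is nonzero, so $|d_i|\le\|\bD\bA\|\le R$. Together with \eqref{eq:R1}, these bounds imply $\bigl|\ln|d_i|\bigr|\le K^2$. We can therefore round $\bD$ to an element of $\mathcal D$ with relative error $O(R^{-2})$ in each entry. This changes $\bT=\bG\bD\bA$ and the left side of \eqref{eq:goal} by $o(1)$. From now on, $\bD\in\mathcal D$ and $\|\bT\|^2=K+o(K)$.

We take a nonnegative combination of the inequalities \eqref{eq:interval}. Let $w_{il}$ be the total weight of the chosen inequalities that involve row $i$ of column $l$. We claim that the weights can be chosen so that
\[
w_{il}\le\frac1{N_i},\qquad\sum_lw_{il}=1\ \ (i\le K'),\qquad\sum_lw_{il}\le1\ \ (i>K').
\]
Indeed, proceed through $m=0,\ldots,K'-1$. Every interval chosen so far that contains row $m+1$ also contains row $m$. Thus row $m+1$ has total weight at most one, and its entries are at most $1/N_{m+1}$ because $N_i$ is nonincreasing. By Lemma~\ref{lem:energy}, at least $N_{m+1}$ columns offer an interval starting at row $m+1$. Using these intervals, we can raise the total weight of this row to one without exceeding the bound on its entries. For $i>K'$ the conditions hold automatically, since $N_i=1$.

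Adding the inequalities with these weights gives
\[
\sum_{i=1}^K\psi_i\le(1+\epsilon_K)\|\bT\|^2+\epsilon_KK+\sum_{i>K'}\max\{\psi_i,0\}.
\]
Since $|d_i|\le\|\bD\bA\|\le K^3/\sigma_K$, we have $\psi_i\le\alpha(K-i)+O(\ln K)$. The last sum is thus $O(\alpha\Delta^2+\Delta\ln K)=o(K)$, and $\sum_i\psi_i\le K+o(K)$. Finally, by \eqref{eq:R1} and the definition of $\psi_i$,
\[
\ln|\det(\bG\bD)|^2\le\sum_{i=1}^K\psi_i+K\ln\pi-\ln(K'!)+\ln K\le K\ln(\pi e)-\ln(K!)+o(K).
\]
Stirling's formula now gives \eqref{eq:goal}.
\end{IEEEproof}

\section{Conclusion}

We have shown that the worst-case gap to sum capacity of IF precoding with a single shaping lattice is no larger at finite SNR than at high SNR. It equals $\log_2\frac{1+\sqrt2}{2}$ bits for two receivers and $K\log_2\frac K{\pi e^2}+o(K)$ bits for $K$ receivers.

The lower bound covers all choices of the parameters in \eqref{eq:rate}. It does not cover architectures with several shaping lattices or with beamforming across several channel uses. The exact value of $\Gamma_K$ for a fixed $K\ge3$ and the order of the $o(K)$ term remain open. The proof of Theorem~\ref{thm:upper} uses closest lattice points, and we do not know whether its bound can be attained by an efficient algorithm.

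\end{document}
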